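\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\oM{\overline{\mathcal{M}}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\Aut{{\rm Aut}}
\def\Bip{{\rm Bip}}
\def\ch{{\rm ch}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Bounding the loops of $\lambda$-classes via stable maps to $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Politopoulos and Sauvaget: in the Chow ring of $\oM_{g,n}$, the class $\lambda_{g-i}$ is a combination of decorated stable graphs with at most $i$ loops. One application of the localization formula to stable maps of degree $g$ to $\PP^1$ expresses the Hodge polynomial as a sum over graphs, and the bound holds for each term of this sum. The proof uses neither strata of differentials nor double ramification cycles.
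\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological rings}

All spaces are defined over $\CC$, and Chow rings have rational coefficients. For $2g-2+n>0$, let $\oM_{g,n}$ be the moduli space of stable $n$-pointed curves of genus $g$, and let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ be the forgetful morphism. We write $\psi_j$ for the cotangent line classes, and $\kappa_m=\pi_*\psi_{n+1}^{m+1}$. A stable graph $\Gamma$ comes with a gluing morphism
$$
\zeta_\Gamma\colon \oM_\Gamma=\prod_v \oM_{g(v),n(v)}\to\oM_{g,n},
$$
and its {\em number of loops} is its first Betti number $h^1(\Gamma)$. The tautological ring $R^*(\oM_{g,n})\subset A^*(\oM_{g,n})$ is spanned by the {\em decorated graphs} $\zeta_{\Gamma*}(\bigotimes_v P_v)$, where each $P_v$ is a monomial in $\psi$ and $\kappa$ classes~\cite[Appendix~A]{GP2}.

\begin{definition}
For $i\geq0$, the space $R_i^*(\oM_{g,n})$ is the span of the decorated graphs with $h^1(\Gamma)\leq i$.
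\end{definition}

\subsection{Hodge classes}

Let $\EE$ be the Hodge bundle on $\oM_{g,n}$. We set $\lambda_j=c_j(\EE)$ and $\ch_k=\ch_k(\EE)$, and we consider the Hodge polynomial
$$
\Lambda_g(\xi)=\xi^g+\lambda_1\xi^{g-1}+\cdots+\lambda_g.
$$
We will use two classical facts (see~\cite{Mum}, and~\cite{FP1} for pointed curves).
\begin{itemize}
\item The bundle $\zeta_\Gamma^*\EE$ is an extension of a trivial bundle of rank $h^1(\Gamma)$ by the sum of the Hodge bundles $\EE_v$ of the vertices. Writing $\Lambda_v$ for the Hodge polynomial at $v$, we get
\begin{equation}\label{eq:split}
\zeta_\Gamma^*\Lambda_g(\xi)=\xi^{h^1(\Gamma)}\bigotimes_v\Lambda_v(\xi),\qquad \zeta_\Gamma^*\ch_k=\sum_v\ch_k(\EE_v)\quad(k\geq1).
\end{equation}
\item For $k\geq1$ we have $\ch_{2k}=0$, so that $\Lambda_g(1)\Lambda_g(-1)=(-1)^g$, and
\begin{equation}\label{eq:mumford}
\ch_{2k-1}=\frac{B_{2k}}{(2k)!}\bigg(\kappa_{2k-1}-\sum_{j=1}^n\psi_j^{2k-1}+\sum_\Gamma\frac{1}{|\Aut(\Gamma)|}\,\zeta_{\Gamma*}\frac{\psi_h^{2k-1}+\psi_{h'}^{2k-1}}{\psi_h+\psi_{h'}}\bigg).
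\end{equation}
Here $B_{2k}$ is a Bernoulli number and $\Gamma$ runs over the stable graphs with a single edge $(h,h')$.
\end{itemize}
Mumford's formula~\eqref{eq:mumford} shows that $\lambda_j$ is tautological, but the resulting expression involves graphs with up to $j$ loops. Our purpose is to give a short proof of the following two results of Politopoulos and Sauvaget.

\begin{theorem}[\cite{PS}]\label{th:main}
We have $\lambda_{g-i}\in R_i^*(\oM_{g,n})$ for all $i\geq0$.
\end{theorem}

\begin{corollary}[\cite{PS}]\label{cor:main}
We have $\lambda_{g-i}\cdot R^*(\oM_{g,n})\subset R_i^*(\oM_{g,n})$ for all $i\geq0$.
\end{corollary}

\subsection{Stable maps to the projective line}

Let $g\geq1$. The torus-fixed loci of the space of stable maps $\oM_{g,1}(\PP^1,g)$ are indexed by graphs $G$ whose vertices lie over $0$ or $\infty$. In Section~\ref{sec:loc} we attach an explicit class $C(G)\in R^*(\oM_{g,1})[\xi]$ to each graph with its marking over $0$. By a dimension count, the sum of these classes vanishes in degree $g$.

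In Section~\ref{sec:hodge} we show that the graphs with a vertex of genus $g$ over $\infty$, which we call {\em principal}, contribute $(-1)^{g-1}\Lambda_g(\xi)$ to this relation. Therefore
\begin{equation}\label{eq:main}
\Lambda_g(\xi)=(-1)^g\sum_{G\text{ not principal}}[C(G)]_g,
\end{equation}
where $[\,\cdot\,]_g$ is the part of total degree $g$, with $\xi$ of degree $1$. On the right-hand side, every loop comes with a factor $\xi$. For the loops of $G$, this factor is visible in the definition of $C(G)$. At a vertex over $\infty$, it is given by induction on the genus. At a vertex over $0$, the Hodge classes appear only through the ratio $\Lambda_v(1+\xi)/\Lambda_v(1)$, and for this ratio Mumford's formula suffices.

\subsection{Relation to earlier work}

The proof in~\cite{PS} rests on Sauvaget's recursion for the classes of strata of differentials~\cite{Sau}, which involves level graphs and residue conditions. This recursion is lifted to $R^*(\oM_{g,n})[\xi]$, and the lift is shown to be independent of choices. An empty stratum then yields a multiple of $\Lambda_g(\xi)$, whose coefficient is found from the de Jonqui\`eres formula and a degeneration argument. We keep from~\cite{PS} the use of $\xi$ to count loops, the induction on the genus, and the plan of isolating a non-zero multiple of $\Lambda_g(\xi)$ in a relation. The formal Lemma~\ref{lem:formal} is also essentially theirs, and we include its proof. All the geometry of differentials is replaced by Proposition~\ref{pr:relation}, and the coefficient becomes a binomial sum.

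For $i=0$ a second proof is known. Buryak, Gu\'er\'e and Rossi derived a tree formula for $\lambda_g$ from their conjectural $A=B$ relations~\cite[Section~4.7]{BGR}. A series of papers reduced these relations to the master relation of~\cite{BLS}, which involves double ramification cycles. Blot, Sauvaget and Shadrin proved it by localization on spaces of relative stable maps (see~\cite{BSS} and the references there). At $\xi=0$, our relation is an analogue of theirs for ordinary stable maps. We are not aware of a proof for all $i$ other than the one in~\cite{PS}.

The bundle that we use and its linearization go back to Manin~\cite{Man} and to Faber and Pandharipande~\cite{FP1,FP2}. As in~\cite{BSS}, they take its top Chern class, which kills all graphs except star-shaped trees. We keep the whole Chern polynomial, so that graphs with loops survive and are weighted by powers of $\xi$. This amounts to varying the linearization, a device familiar from the Mari\~no--Vafa formula~\cite{LLZ}. Pushing a localization formula forward to $\oM_{g,n}$ is a standard source of relations; see~\cite{AS} for a relation among Hodge classes obtained in this way.

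\section{A relation from stable maps to $\PP^1$}\label{sec:loc}

Throughout this section we fix $g\geq1$.

\subsection{Bipartite graphs}

\begin{definition}
We denote by $\Bip_g$ the finite set of isomorphism classes of connected graphs $G$ equipped with:
\begin{itemize}
\item a partition $V_0\sqcup V_\infty$ of the vertices, such that every edge joins $V_0$ to $V_\infty$;
\item a genus $g(v)\geq0$ for each vertex, with $h^1(G)+\sum_v g(v)=g$;
\item a degree $d_e\geq1$ for each edge, with $\sum_e d_e=g$;
\item one leg, attached to a vertex of $V_0$.
\end{itemize}
The graph $G$ is {\em principal} if some vertex of $V_\infty$ has genus $g$.
\end{definition}

For a vertex $v$, let $k(v)$ be the number of edges at $v$, let $d(v)$ be the sum of their degrees, and let $n(v)$ be the valency of $v$, leg included. We set $s_v=1$ on $V_0$ and $s_v=-1$ on $V_\infty$. A vertex is {\em unstable} if $g(v)=0$ and $n(v)\leq2$.

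Let $\oM_G=\prod_v\oM_{g(v),n(v)}$, where the factor of an unstable vertex is a point. Gluing and stabilizing define a morphism $\zeta_G\colon\oM_G\to\oM_{g,1}$, which factors as
\begin{equation}\label{eq:factor}
\oM_G\longrightarrow\oM_\Gamma\xrightarrow{\ \zeta_\Gamma\ }\oM_{g,1},\qquad h^1(\Gamma)=h^1(G).
\end{equation}
Here $\Gamma$ is the stable graph obtained from $G$ by contracting unstable vertices until none is left. The first arrow forgets markings on the factors of the surviving vertices, and maps the other factors to a point.

\subsection{Class associated to a bipartite graph}

For a vertex $v$ of $G\in\Bip_g$ we set
$$
\Psi_v=\prod_{e\ni v}\frac{1}{1-s_vd_e\psi_e}\in R^*(\oM_{g(v),n(v)}).
$$
If $v$ is unstable, we set instead $\Psi_v=(s_vd(v))^{n(v)-3}$ and $\Lambda_v=1$. Integrals of $\psi$ classes in genus $0$ are multinomial coefficients, so every vertex of genus $0$, stable or not, satisfies
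\begin{equation}\label{eq:genus0}
\int_{\oM_{0,n(v)}}\Psi_v=(s_vd(v))^{n(v)-3}.
\end{equation}
The edge and vertex factors are
$$
b_d(\xi)=\frac{d^{d+1}}{d!}\prod_{j=1}^{d-1}\Big(1+\frac{d\xi}{j}\Big),\qquad
\gamma_v=\begin{cases}
(1+\xi)^{k(v)-1}\,\dfrac{\Lambda_v(1+\xi)}{\Lambda_v(1)}\,\Psi_v&\text{if }v\in V_0,\\[10pt]
(-1)^{g(v)-1}\Lambda_v(\xi)\,\Lambda_v(1)\,\Psi_v&\text{if }v\in V_\infty,
\end{cases}
$$
and the class of $G$ is
\begin{equation}\label{eq:CG}
C(G)=\frac{\xi^{h^1(G)+|V_0|-1}}{|\Aut(G)|}\,\prod_e b_{d_e}(\xi)\cdot\zeta_{G*}\Big(\bigotimes_v\gamma_v\Big)\in R^*(\oM_{g,1})[\xi].
\end{equation}

\subsection{Virtual localization}

Let $\CC^*$ act on $\PP^1$ with tangent weights $t$ at $0$ and $-t$ at $\infty$. It then acts on $X=\oM_{g,1}(\PP^1,g)$, which is proper of virtual dimension $4g-1$. The formula of Graber and Pandharipande~\cite{GP1} states that, in equivariant Chow groups with $t$ inverted, $[X]^{\rm vir}$ is the sum over the fixed components $Y$ of the push-forwards of $[Y]/e(N_Y^{\rm vir})$.

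These terms are computed in~\cite[Section~4]{GP1} (see also~\cite{Liu} for the unstable vertices). The fixed components on which the marking maps to $0$ are indexed by $\Bip_g$. An edge $e$ stands for a rational curve $C_e$ covering $\PP^1$ with degree $d_e$, totally ramified over $0$ and $\infty$. A vertex stands for a connected component of the preimage of $0$ or $\infty$. The component indexed by $G$ is the quotient of $\oM_G$ by a group of order $|\Aut(G)|\prod_e d_e$, and at $t=1$ we have
\begin{equation}\label{eq:normal}
\frac{1}{e(N^{\rm vir})}=\prod_e\frac{(-1)^{d_e}d_e^{2d_e}}{(d_e!)^2}\cdot\prod_v\Big((-1)^{g(v)}s_v\,\Lambda_v(-s_v)\,\Psi_v\prod_{e\ni v}d_e\Big).
\end{equation}
The factor of a stable vertex is a rewriting of the usual expression
$$
s_v^{k(v)-1}\sum_j(-1)^j\lambda_j\,s_v^{g(v)-j}\prod_{e\ni v}\frac{1}{s_v/d_e-\psi_e}.
$$
For an unstable vertex with one edge, with two edges, or with one edge and the leg, it takes the usual values $s_v/d_e$, $d_ed_{e'}/(d_e+d_{e'})$ and $1$ respectively.

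\begin{proposition}\label{pr:relation}
We have $\sum_{G\in\Bip_g}[C(G)]_g=0$ in $A^*(\oM_{g,1})[\xi]$.
\end{proposition}

\begin{proof}
Let $L=\mathcal{O}_{\PP^1}(-1)$, linearized with weights $-t$ at $0$ and $0$ at $\infty$. For any stable map $f\colon C\to\PP^1$ in $X$ we have $H^0(C,f^*L)=0$, because $C$ is connected and $f$ is not constant. Thus the spaces $H^1(C,f^*L)^\vee$ form an equivariant vector bundle $W$ of rank $2g-1$ on $X$. We put $c_\xi(W)=\sum_jc_j(W)\,\xi^{2g-1-j}$ and
$$
\Omega=\epsilon_*\big({\rm ev}^*[0]\cdot c_\xi(W)\cap[X]^{\rm vir}\big)\in A^*(\oM_{g,1})[t,\xi],
$$
where ${\rm ev}$ is the evaluation at the marking and $\epsilon\colon X\to\oM_{g,1}$ forgets the map. The class $\Omega$ is homogeneous of degree
$$
(3g-2)-(4g-1)+1+(2g-1)=g-1.
$$
As it is a polynomial in $t$, its value at $t=1$ has no part of degree $g$. It is therefore enough to show that this value is $(-1)^g\sum_GC(G)$.

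We apply the localization formula and set $t=1$. The class ${\rm ev}^*[0]$ restricts to $1$ on the components indexed by $\Bip_g$, and to $0$ on the others. In the equivariant $K$-theory of $\oM_G$, the normalization sequence of $C$ gives
$$
H^1(C,f^*L)=\sum_eH^1(C_e,f^*L)+\sum_v\big(\EE_v^\vee+\mathcal{O}^{\oplus(k(v)-1)}\big)\otimes L_{f(v)},
$$
and the weights of $H^1(C_e,f^*L)$ are $-jt/d_e$ for $0<j<d_e$. Hence $c_\xi(W)$ restricts to
\begin{equation}\label{eq:W}
\prod_e\prod_{j=1}^{d_e-1}\Big(\xi+\frac{j}{d_e}\Big)\prod_{v\in V_0}(1+\xi)^{k(v)-1}\Lambda_v(1+\xi)\prod_{v\in V_\infty}\xi^{k(v)-1}\Lambda_v(\xi).
\end{equation}
We multiply~\eqref{eq:normal} by~\eqref{eq:W} and divide by $|\Aut(G)|\prod_ed_e$. Including the factor $d$ from each of its two ends, an edge of degree $d$ contributes
$$
\frac{(-1)^dd^{2d+1}}{(d!)^2}\prod_{j=1}^{d-1}\Big(\xi+\frac jd\Big)=(-1)^db_d(\xi),
$$
and the product of these signs is $(-1)^g$. A vertex of $V_0$ contributes $\gamma_v$, since $(-1)^{g(v)}\Lambda_v(-1)=1/\Lambda_v(1)$. A vertex of $V_\infty$ contributes $\xi^{k(v)-1}\gamma_v$. Finally, every edge has exactly one end in $V_\infty$, so
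$$
\sum_{v\in V_\infty}(k(v)-1)=|E(G)|-|V_\infty|=h^1(G)+|V_0|-1.
$$
The contribution of $G$ to $\Omega|_{t=1}$ is thus $(-1)^gC(G)$.
\end{proof}

\section{Inductive computation of Hodge classes}\label{sec:hodge}

We encode the filtration by loops in the graded $\QQ[\xi]$-module
$$
F_{g,n}=\bigoplus_{i\geq0}R_i^*(\oM_{g,n})\,\xi^i\subset R^*(\oM_{g,n})[\xi],
$$
with the convention $F_{0,1}=F_{0,2}=\QQ[\xi]$. Theorem~\ref{th:main} states that $\Lambda_g(\xi)\in F_{g,n}$.

\begin{lemma}\label{lem:formal}
The modules $F_{g,n}$ have the following properties.
\begin{enumerate}
\item They are preserved by multiplication by $\psi$ and $\kappa$ classes, by $\pi^*$, and by $\pi_*$.
\item Let $G$ be a stable graph of type $(g,n)$, or a graph in $\Bip_g$ with $n=1$. If $\alpha_v\in F_{g(v),n(v)}$ for all $v$, then $\xi^{h^1(G)}\zeta_{G*}(\bigotimes_v\alpha_v)\in F_{g,n}$.
\item If Theorem~\ref{th:main} holds in genus at most $g$, then $\beta\,\Lambda_g(\xi)\in F_{g,n}$ for all $\beta\in R^*(\oM_{g,n})$.
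\end{enumerate}
\end{lemma}

\begin{proof}
(1) We apply the standard rules of~\cite{AC,GP2} to a decorated graph. Multiplication by a $\psi$ or $\kappa$ class changes only the decorations. The pull-back $\pi^*$ is a sum of terms in which the new leg is placed on an existing vertex or on a new trivalent vertex of genus $0$. The push-forward $\pi_*$ removes a leg, and either changes the decoration of its vertex or contracts this vertex if it becomes unstable. None of these operations changes $h^1$.

(2) If $G$ is stable and we insert a stable graph $\Gamma_v$ at each vertex $v$, we obtain a graph with $h^1(G)+\sum_vh^1(\Gamma_v)$ loops. This proves the stable case. The case $G\in\Bip_g$ follows from it by~\eqref{eq:factor} and the first point.

(3) We may assume that $\beta=\zeta_{\Gamma*}(\bigotimes_vP_v)$. Then~\eqref{eq:split} gives
$$
\beta\,\Lambda_g(\xi)=\xi^{h^1(\Gamma)}\zeta_{\Gamma*}\Big(\bigotimes_vP_v\,\Lambda_v(\xi)\Big),
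$$
and the first two points apply.
\end{proof}

The next lemma handles the vertices over $0$. It needs no induction hypothesis, which matters because these vertices may have genus $g$.

\begin{lemma}\label{lem:ratio}
For all $(g,n)$ we have $\Lambda_g(1+\xi)/\Lambda_g(1)\in F_{g,n}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:split} and~\eqref{eq:mumford}, multiplying a decorated graph by $\ch_k$ adds at most one edge, hence at most one loop. So a product of at most $i$ classes $\ch_k$ lies in $R_i^*(\oM_{g,n})$.

Let $x_1,\ldots,x_g$ be the Chern roots of $\EE$, and let $y_j=(1+x_j)^{-1}$. Then
$$
\frac{\Lambda_g(1+\xi)}{\Lambda_g(1)}=\prod_{j=1}^g(1+\xi y_j).
$$
By Newton's identities, the coefficient of $\xi^i$ is a linear combination of products of at most $i$ power sums of the $y_j$. Each power sum $\sum_jy_j^m=\sum_{k\geq0}\binom{-m}{k}k!\,\ch_k$ is linear in the classes $\ch_k$, so this coefficient lies in $R_i^*(\oM_{g,n})$.
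\end{proof}

We now prove Theorem~\ref{th:main} by induction on $g$, starting from $\Lambda_0=1$. Corollary~\ref{cor:main} will then follow from Lemma~\ref{lem:formal}(3). Let $g\geq1$, assume the theorem in all smaller genera, and let $G\in\Bip_g$.

\medskip
\noindent\underline{\textit{Case where $G$ is not principal.}} For $v\in V_0$, we have $\gamma_v\in F_{g(v),n(v)}$ by Lemmas~\ref{lem:ratio} and~\ref{lem:formal}(1). For $v\in V_\infty$, the same holds by Lemma~\ref{lem:formal}(3), because $g(v)<g$ and $\Lambda_v(1)\Psi_v$ is tautological. Since $|V_0|\geq1$, Lemma~\ref{lem:formal}(2) shows that $C(G)\in F_{g,1}$. As $F_{g,1}$ is graded, it also contains $[C(G)]_g$.

\medskip
\noindent\underline{\textit{Case where $G$ is principal.}} Let $w\in V_\infty$ be the vertex of genus $g$. Then $G$ is a tree and its other vertices have genus $0$, so $\Lambda_w(\xi)=\zeta_G^*\Lambda_g(\xi)$. By the projection formula, $C(G)=\Lambda_g(\xi)\,C'(G)$, where $C'(G)\in A^*(\oM_{g,1})[\xi]$ is given by~\eqref{eq:CG} with the factor $\Lambda_w(\xi)$ left out of $\gamma_w$. Since $\Lambda_g(\xi)$ is homogeneous of degree $g$, we get
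$$
[C(G)]_g=a(G)\,\Lambda_g(\xi),\qquad\text{where } a(G)=[C'(G)]_0\in\QQ.
$$

Let $a_g$ be the sum of the numbers $a(G)$ over all principal graphs. Proposition~\ref{pr:relation} now reads
$$
a_g\,\Lambda_g(\xi)=-\sum_{G\text{ not principal}}[C(G)]_g\ \in F_{g,1}.
$$
If $a_g\neq0$, then $\Lambda_g(\xi)\in F_{g,1}$. Lemma~\ref{lem:formal}(1) extends this to all $n\geq1$ by pull-back, and to $n=0$ (where $g\geq2$) by the identity $\pi_*(\psi_1\Lambda_g(\xi))=(2g-2)\Lambda_g(\xi)$. The following computation therefore completes the proofs of Theorem~\ref{th:main}, Corollary~\ref{cor:main} and formula~\eqref{eq:main}.

\begin{proposition}\label{pr:coeff}
The number $a_g$ equals $(-1)^{g-1}$.
\end{proposition}

\begin{proof}
Because of the factor $\xi^{|V_0|-1}$ in~\eqref{eq:CG}, we have $a(G)=0$ unless $V_0$ is a single vertex. In that case $G$ is a star whose center carries the leg. The center is joined to $w$ by an edge of degree $m\geq1$, and to $r\geq0$ leaves of genus $0$ by edges of degrees $d_1,\ldots,d_r$ with sum $g-m$. The automorphisms of $G$ are the permutations of these $r$ leaves that preserve the degrees, and $\zeta_G$ is the projection $\oM_{0,r+2}\times\oM_{g,1}\to\oM_{g,1}$.

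In $a(G)$, the center contributes $g^{r-1}$ by~\eqref{eq:genus0}, the vertex $w$ contributes $(-1)^{g-1}$, the $j$th leaf contributes $-d_j^{-2}$, and an edge of degree $d$ contributes $b_d(0)=d^{d+1}/d!$. Thus
$$
a(G)=\frac{(-1)^{g-1}}{g\,|\Aut(G)|}\cdot\frac{m^{m+1}}{m!}\prod_{j=1}^r\bigg(-g\,\frac{d_j^{d_j-1}}{d_j!}\bigg).
$$
Let $T(x)=\sum_{d\geq1}d^{d-1}x^d/d!$ be the solution of $T=xe^T$. Summing over the leaves, we obtain
$$
a_g=\frac{(-1)^{g-1}}{g}\sum_{m=1}^g\frac{m^{m+1}}{m!}\,[x^{g-m}]\,e^{-gT(x)}.
$$
Lagrange inversion gives $[x^\ell]\,e^{uT(x)}=u(u+\ell)^{\ell-1}/\ell!$. With $u=-g$ and $\ell=g-m$, this yields
$$
a_g=\frac{(-1)^{g-1}}{g!}\sum_{m=1}^g(-1)^{g-m}\binom gm m^g.
$$
The last sum counts the surjections from a set with $g$ elements onto itself, so it equals $g!$.
\end{proof}

\begin{remark}
Here is formula~\eqref{eq:main} in low genus. For $g=1$ there is one non-principal graph, and we get $\lambda_1=\kappa_1$ on $\oM_{1,1}$. For $g=2$, let $\zeta\colon\oM_{1,2}\times\oM_{1,1}\to\oM_{2,1}$ be the gluing morphism, let $\delta_1=\zeta_*1$, and let $\delta_{\rm irr}$ be the other boundary divisor. The coefficients of $\xi^1$ and $\xi^0$ are
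$$
\lambda_1=-3\lambda_1-\tfrac12(\kappa_1-\psi_1)+\tfrac12\delta_{\rm irr}+\tfrac32\delta_1,\qquad
\lambda_2=\tfrac12\kappa_1^2-\tfrac52\kappa_2+\zeta_*(1\otimes\lambda_1).
$$
By~\eqref{eq:mumford}, the first identity is Mumford's relation $10\lambda_1=\delta_{\rm irr}+2\delta_1$. The second gives the known value $\int_{\oM_{2,1}}\psi_1^2\lambda_2=7/5760$.
\end{remark}

\end{document}
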